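# The lexicographic degree of all two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula for the lexicographic degree of every two-bridge knot. It contains the theorem of Brugallé, Koseleff and Pecker on the 186 such knots with at most 11 crossings. A count of trisecant lines first reduces the problem to plane curves. The plane problem is then solved by measuring a level curve of one rational function.

**Contents.** 1. Introduction. 2. The total degree of two-bridge knots. 3. Degrees of plane trigonal curves. 4. Knots with at most 11 crossings. 5. Conclusion.

## 1. Introduction

Up to isotopy, any knot in $\mathbf S^3$ is the closure of the image of a polynomial embedding $(x,y,z):\mathbf R\to\mathbf R^3$, see [Sh, Va]. Its *lexicographic degree* is the least possible triple $(\deg x,\deg y,\deg z)$ in the lexicographic order. Mirror images have the same degree, and we do not distinguish them.

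Let $K$ be a two-bridge knot with crossing number $N$. Koseleff and Pecker [KP] parametrised $K$ in a degree $(3,b,c)$ with $b+c=3N$. With Brugallé, they found the lexicographic degree of the two-bridge torus knots and generalised twist knots [BKP1]. In [BKP2] the same authors proved that $b+c\ge 3N$ always holds. Their main theorem says that for $N\le 11$ the lexicographic degree is $(3,b,3N-b)$, with $b$ given by a table. Its proof lists diagrams of each knot and bounds their degrees one by one, using pseudoholomorphic curves and braid computations. The equality $b+c=3N$ is left open there for $N\ge12$.

We treat all two-bridge knots at once. The Conway normal form of $K$ has three strands and $N$ crossings, ordered from left to right. Colour each crossing by the strand that does not take part in it. Discard the first and last crossings, and place the others in order around a circle. Let $\tau(K)$ be the largest number of pairwise disjoint triangles with vertices among these points, each having three different colours.

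**Theorem.** *A two-bridge knot $K$ with crossing number $N$ has lexicographic degree $(3,b,3N-b)$, where*
$$b=\left\lfloor \frac{3(N-\tau(K))-1}{2}\right\rfloor .$$

For example, the knot $9_{15}=C(2,3,2,2)$ gives the colours $2111331$. The colour $2$ occurs once, so $\tau=1$ and the degree is $(3,11,16)$. For $N\le 11$ the formula gives Table 1, whose values are those of [BKP2].

The proof has two steps. First, the trisecants of a polynomial knot in the planes $x=\text{const}$ are located by the roots of one determinant. At least $N-1$ of them are needed, and $N-1$ of them can be prescribed by linear algebra. This leaves a question about the polynomial $y$ alone. Second, we answer this question, with a length estimate for the lower bound and an induction for the upper bound.

Several ideas are borrowed. Recording the collinear positions of three moving points is the method of syzygy sequences from the three-body problem, see [MM], and [KNO] for its use on braids. Studying a trigonal curve through the preimage of a circle under a rational function follows Orevkov [Or]. Proposition 3.5 is a trigonometric form of the T-augmentation of [BKP2], and Section 4 extends their T-reduction. No result of these papers is assumed. From knot theory we need only the classical facts recalled in Section 2.

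Section 2 carries out the first step and Section 3 the second. Section 4 explains how to read $\tau$ from Conway's notation.

## 2. The total degree of two-bridge knots

### 2.1. Normal forms and walks

Let $m_1,\dots,m_k$ be positive integers with $m_1,m_k\ge2$. The *normal form* $C(m_1,\dots,m_k)$ is the alternating diagram built on the horizontal 3-braid $\sigma_1^{m_1}\sigma_2^{-m_2}\sigma_1^{m_3}\cdots$. On each side, the outer end of the nearest crossing runs to infinity, and a cap joins the other two ends.

We use two classical theorems, see [Mu, Chapters 9 and 11].

- By Schubert's classification, each two-bridge knot has a normal form, up to mirror image. Its *symbol* $(m_1,\dots,m_k)$ is unique up to reversal.
- By the theorem of Kauffman, Murasugi and Thistlethwaite, its crossing number is $N=m_1+\dots+m_k$.

Number the strands $1,2,3$ in the order in which the knot runs through them, coming from the left. The left cap then joins strands $2$ and $3$, and the right cap joins strands $1$ and $2$.

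A *walk* is a finite sequence in $\{1,2,3\}$ whose consecutive terms differ. Let $a_j$ be the middle strand between the crossings $j$ and $j+1$. Then $a=(a_1,\dots,a_{N-1})$ is a walk from $1$ to $3$.

Conversely, every walk $a$ from $1$ to $3$ comes from a normal form. Put $a_0=a_2$ and $a_N=a_{N-2}$, start with strand $a_0$ in the middle, and let the $j$th crossing bring strand $a_j$ there. We call this knot $K(a)$.

**Definition 2.1.** Let $W$ be a word of length $|W|$ in the colours $1,2,3$, written around a circle. A *triangle* is an inscribed triangle whose vertices are letters of three different colours. We write $\tau(W)$ for the largest number of pairwise disjoint triangles, and put
$$\|W\|=|W|-\tau(W).$$
The *word* $W(a)$ of a walk $a$ has as its $j$th letter the colour different from $a_j$ and $a_{j+1}$. We put $\|a\|=\|W(a)\|$.

For a normal form, $W(a)$ lists the colours of the crossings $2,\dots,N-1$. Reversing the symbol only reverses this word and renames the colours. So $\tau(K)$ is well defined, and whenever $K(a)=K$,
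$$a \text{ has } N-1 \text{ terms},\qquad \|a\|+2=N-\tau(K). \tag{1}$$

### 2.2. Trisecants

A polynomial knot is trivial if one of its coordinates is constant or has at most one local extremum. Hence each coordinate of a nontrivial polynomial knot has degree at least $3$. If $\deg x=3$, affine changes of $t$ and $x$ give
$$x=t^3-3t,$$
which we assume from now on. Over $x\in[-2,2]$ there are three parameters $t_1\le t_2\le t_3$, one on each strand. They are distinct, except that $t_2=t_3$ at $x=-2$ and $t_1=t_2$ at $x=2$.

Let $\gamma=(t^3-3t,y,z)$ be a piecewise smooth embedding. Put
$$w_s(x)=y(t_s)+iz(t_s),\qquad \lambda(x)=\frac{w_2-w_1}{w_3-w_1}.$$
The path $\lambda$ goes from $1$ to $0$ and avoids both points in between. The three points $w_s$ are collinear, with $w_1$, $w_2$ or $w_3$ in the middle, exactly when $\lambda$ lies in
$$I_1=(-\infty,0),\qquad I_2=(0,1)\qquad\text{or}\qquad I_3=(1,\infty)$$
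respectively. Suppose that $\lambda$ is real only finitely often. The *trisecant sequence* of $\gamma$ lists the indices of the intervals through which $\lambda$ passes from one half-plane to the other.

**Lemma 2.2.** *If the trisecant sequence is a walk $a$ from $1$ to $3$, then $\gamma$ represents $K(a)$. In general, if $\gamma$ is knotted, it represents $K(a)$ for some walk $a$ from $1$ to $3$ that is a subsequence of the trisecant sequence.*

*Proof.* In the plane over each $x\in[-2,2]$, apply the map $w\mapsto (w-w_1)/(w_3-w_1)$. For $|x|>2$, keep the linear part constant and translate so as to straighten the remaining strand. This homeomorphism of $\mathbf R^3$ carries the curve to the union of the graph of $\lambda$ and the half-lines $\{w=0,\ x\le2\}$ and $\{w=1,\ x\ge-2\}$. So deforming $\lambda$, with its ends fixed and its interior avoiding $0$ and $1$, does not change the knot. Conjugating $\lambda$ gives the mirror image.

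The two half-planes and the three intervals are convex. Therefore the trisecant sequence determines $\lambda$ up to deformation and conjugation. Moreover, a deformation can remove any of the following:

- two equal consecutive terms;
- a first term $2$ or $3$, because $I_2$ and $I_3$ end at $\lambda(-2)=1$;
- a last term $1$ or $2$, because $I_1$ and $I_2$ end at $\lambda(2)=0$.

After all possible removals, we have either the empty sequence, which gives the unknot, or a walk $a$ from $1$ to $3$.

It remains to see that the sequence $a$ gives $K(a)$. Realise each crossing of the normal form by a half-turn of two of the points $w_s$ about their midpoint, starting and ending with all three points on the real axis. The points are not collinear during a half-turn. Between the crossings $j$ and $j+1$ they are collinear for one instant, with $w_{a_j}$ in the middle. This point then changes sides of the line through the other two, because the diagram is alternating. The trisecant sequence is thus $a$, apart from removable terms at the caps. ∎

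### 2.3. Reduction to plane curves

Polynomials $y,z\in\mathbf R[t]$ can be written uniquely as
$$y=A+Bt+Ct^2,\qquad z=\tilde A+\tilde Bt+\tilde Ct^2,$$
with coefficients in $\mathbf R[x]$. Put $\Delta=B\tilde C-\tilde BC\in\mathbf R[x]$. The three terms of each sum have different degrees in $t$ modulo $3$, so
$$3\deg_x\Delta+3\le \deg y+\deg z. \tag{2}$$
The determinant with rows $(1,y(t_s),z(t_s))$ is $\Delta(x)$ times the Vandermonde determinant of $t_1,t_2,t_3$. Hence $\lambda$ is real on $(-2,2)$ exactly at the roots of $\Delta$, and it changes half-plane exactly where $\Delta$ changes sign.

**Definition 2.3.** A polynomial $f\in\mathbf R[t]$ *follows* the walk $(a_1,\dots,a_n)$ if there are points $x_1<\dots<x_n$ in $(-2,2)$ such that, over $x_j$, the value $f(t_{a_j})$ lies strictly between the other two values $f(t_s)$. We call $f$ *regular* if $f(t_1)=f(t_2)=f(t_3)$ holds over no $x\in[-2,2]$.

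**Proposition 2.4.** *Let $(t^3-3t,y,z)$ be a polynomial parametrisation of a two-bridge knot $K$ with crossing number $N$. Then $\deg y+\deg z\ge3N$. Moreover, some regular polynomial of degree at most $\deg y$ follows a walk $a$ with $K(a)=K$.*

*Proof.* We have $\Delta\ne0$, since otherwise $\lambda$ would stay in $I_2$ and the knot would be trivial. Let $a$ be given by Lemma 2.2. Its $N-1$ terms come from distinct roots of $\Delta$, so (2) gives the inequality.

The polynomial $f=y+ut+vt^2$ is regular unless $(u,v)$ lies on the curve $x\mapsto-(B(x),C(x))$, or on one of two lines coming from $x=\pm2$. Choose a small $(u,v)$ outside these sets. The path $\lambda$ of $(x,f,z)$ still meets $I_{a_1},\dots,I_{a_{N-1}}$ in this order. At the $j$th meeting, $w_{a_j}$ lies strictly between the other two points. The same holds for their real parts, because $f$ is regular. So $f$ follows $a$. ∎

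**Proposition 2.5.** *Let $a$ be a walk from $1$ to $3$ with $N-1$ terms. Suppose that $f$ follows $a$ and that $3\nmid\deg f$. Then $K(a)$ has a polynomial parametrisation $(t^3-3t,y,z)$ with $\deg y\le\deg f$ and $\deg y+\deg z\le3N$.*

*Proof.* There are numbers $\lambda_j\in I_{a_j}$ such that $g=f$ satisfies the linear conditions
$$g(t_2)-g(t_1)=\lambda_j\bigl(g(t_3)-g(t_1)\bigr)\quad\text{over }x_j,\qquad j=1,\dots,N-1. \tag{3}$$
Let $L\subset\mathbf R[t]$ be the space of all solutions. Its codimension is at most $N-1$, so at most $N-1$ nonnegative integers fail to be degrees of elements of $L$. Let $3\alpha+1$ and $3\beta+2$ be the least degrees that occur in $L$ in these two classes modulo $3$. Then $\alpha+\beta\le N-1$.

Choose $y,z\in L$ with these two degrees, $y$ having the smaller one. Then $\deg y\le\deg f$ and $\deg y+\deg z\le3N$. One of the products $B\tilde C$, $\tilde BC$ has degree $\alpha+\beta$ in $x$, and the other has lower degree. So $\Delta$ is nonzero, of degree at most $N-1$. By (3) it vanishes at every $x_j$. These are therefore its only roots, and they are simple.

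The map $\gamma=(x,y,z)$ is an embedding. Indeed, where $\Delta(x)\neq0$, Cramer's rule expresses $t$ as a smooth function of $(x,y,z)$. Over $x_j$ we have $x'(t)\ne0$, and by (3) the three points $w_s$ are either distinct or all equal. If they were equal, then $B,C,\tilde B,\tilde C$ would all vanish at $x_j$, which would be a multiple root of $\Delta$.

Finally $\lambda(x_j)=\lambda_j$, so the trisecant sequence of $\gamma$ is $a$, and Lemma 2.2 applies. ∎

## 3. Degrees of plane trigonal curves

It remains to find the least degree of a polynomial that follows a given walk.

### 3.1. Words and loops

The letters $p,q,r$ always denote the three colours in some order.

**Lemma 3.1.** *For all words $U$ and $V$:*

1. $\|UV\|\le\|UpV\|$;
2. $\|UrV\|\le\|UpqV\|$;
3. $\|UppV\|\le\|UV\|+2$ *and* $\|UpqrV\|\le\|UV\|+2$.

*Proof.* Deleting a letter destroys at most one triangle of a disjoint family. Inserting letters destroys none, and an inserted factor $pqr$ supplies a new one. This gives 1 and 3.

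For 2, it is enough to show that $\tau(UV)\ge\tau(UpqV)-1$. Take a largest family for $UpqV$. The claim is clear unless the displayed letters $p,q$ belong to two different triangles. In that case their four other vertices have colours $q,r,p,r$, so three of them form a new triangle. Any other triangle $T$ of the family cuts the circle into three arcs. Our two triangles have adjacent vertices, so all their vertices lie in the same arc. Hence the new triangle misses $T$. ∎

In a walk, a step of colour $q$ goes between $p$ and $r$. This gives a *parity rule* for the word of a walk: the two letters bordering a maximal run $q^n$ are equal if $n$ is even, and different if $n$ is odd. In particular, a factor without equal adjacent letters has period $3$.

A *loop* is a factor of the form $pp$ or $pqr$. Along a loop the walk returns to the point where it was. Deleting a loop therefore leaves the word of a walk with the same ends.

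**Lemma 3.2.** *Let $W$ be the word of a walk.*

1. *If $\tau(W)>0$, then $\tau(W)=1+\max\tau(UV)$, the maximum being over all factorisations $W=Upq^nrV$ with $n$ odd.*
2. *If $|W|\ge3$, deleting a suitable loop lowers $\|W\|$ by exactly $2$.*
3. *If $W=UpqrV$, then $\|W\|=\|UV\|+2$.*

*Proof.* 1. Each factorisation gives $\tau(W)\ge1+\tau(UV)$. Conversely, in a largest family, choose a triangle spanning the shortest factor of $W$. No other triangle has a vertex in this factor, since it would then span a shorter one. Inside this factor take a minimal one containing all three colours. It has the form $pq^nr$, with $n$ odd by the parity rule, and deleting it spares all the other triangles.

2\. Suppose that $\tau(W)>0$, and take an optimal factorisation in part 1. If $n=1$, delete $pqr$, which lowers $\tau$ by one. If $n\ge3$, delete $qq$, which leaves $\tau$ unchanged. If $\tau(W)=0$, then $W$ uses at most two colours. It contains a loop $pp$ by the parity rule, and we delete that.

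3\. We use induction on $|W|$. Let $W'$ be obtained from $W$ by deleting a loop as in part 2. By Lemma 3.1(3), it suffices to show that $\|W'\|\ge\|UV\|$. There are three cases.

- The loop is disjoint from the displayed factor $pqr$. Then $W'=U'pqrV'$, and $\|W'\|=\|U'V'\|+2\ge\|UV\|$ by induction and Lemma 3.1(3).
- The loop has three letters and overlaps $pqr$. Their union has period $3$, so $W'=UV$.
- The loop has two letters and overlaps $pqr$. By symmetry we may assume that $V=rV'$ and $W'=UpqV'$, and Lemma 3.1(2) applies. ∎

### 3.2. A trigonometric model

Put $\omega=e^{2\pi i/3}$ and $x=-2\cos3\theta$, with $0\le\theta\le\pi/3$. Then $t_s=-2\cos\bigl(\theta-2\pi(s-1)/3\bigr)$. To $f\in\mathbf R[t]$ we attach its Lagrange resolvent
$$F(\theta)=f(t_1)+\omega f(t_2)+\omega^2f(t_3).$$
Let $T_m$ be the Chebyshev polynomial with $T_m(2\cos\theta)=2\cos m\theta$. The resolvent of $T_m(-t)$ is $3e^{im\theta}$, $3e^{-im\theta}$ or $0$, according as $m\equiv1$, $2$ or $0\pmod 3$. So the resolvents of the polynomials of degree at most $d$ form the space
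$$\mathcal P_d=\Bigl\{\sum c_ne^{in\theta}\ :\ c_n\in\mathbf R,\ \ n\equiv1\ (\mathrm{mod}\ 3),\ \ |n|\le d\Bigr\}.$$
Every nonzero element of $\mathcal P_d$ comes from a polynomial whose degree is at most $d$ and not divisible by $3$.

The line $\omega^{s-1}\mathbf R$ is the *wall of colour* $s$. It contains $F(\theta)$ exactly when the two values of $f$ other than $f(t_s)$ are equal. The walls cut $\mathbf C$ into six open *chambers*, which we label by the index of the middle value of $f$. For $\arg F$ in $(0,\pi/3)$, $(\pi/3,2\pi/3)$, $(2\pi/3,\pi)$ modulo $\pi$, the labels are $2,1,3$ respectively. Thus adjacent chambers labelled $p$ and $q$ are separated by the wall $r$. The line perpendicular to the wall $s$ bisects the two chambers labelled $s$.

We say that a function $F:[0,\pi/3]\to\mathbf C$ *follows* $a$ if, at some times $\theta_1<\dots<\theta_n$, it lies in chambers labelled $a_1,\dots,a_n$. A polynomial follows $a$ exactly when its resolvent does. It is regular exactly when its resolvent has no zero on $[0,\pi/3]$.

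### 3.3. The lower bound

**Proposition 3.3.** *Let $F\in\mathcal P_d\cup i\mathcal P_d$ have no zero on $[0,\pi/3]$. If $F$ follows a walk $a$, then $\|a\|\le\lceil 2d/3\rceil$.*

*Proof.* Write $F=P(e^{i\theta})$ or $F=iP(e^{i\theta})$, with $P$ a real Laurent polynomial. Then $F/\overline F=R(e^{i\theta})$, where $R(\zeta)=\pm P(\zeta)/P(1/\zeta)$. This rational function has degree at most $2d$, and
$$R(\bar\zeta)=\overline{R(\zeta)},\qquad R(1/\zeta)=1/R(\zeta),\qquad R(\omega\zeta)=\omega^2R(\zeta). \tag{4}$$
In particular $R$ is not constant, and $R(0)\in\{0,\infty\}$. Consider the sector
$$S=\{\,|\zeta|\le1,\ 0\le\arg\zeta\le\pi/3\,\}.$$
By (4), $R$ maps one radius of $S$ into $\mathbf R\cup\{\infty\}$ and the other into $\omega\mathbf R\cup\{\infty\}$.

*The word of $F$.* The function $F$ lies on the wall $s$ exactly when $R=\omega^{2(s-1)}$. Let $V$ list, in order, the colours of the walls met for $0<\theta<\pi/3$. We regard its letters as points on the circular side of $S$. To go from a chamber $p$ to a chamber $q$, the function $F$ must meet either the wall $r$ or both walls $p$ and $q$. Hence $\|a\|\le\|V\|$, by Lemma 3.1(1) and (2). We shall bound $\|V\|$.

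*The level curve.* Near a letter $\zeta_0$ of $V$, the function $\log(R/R(\zeta_0))$ is a power of a local coordinate. So there is an arc starting at $\zeta_0$ along which $\arg R$ is constant and $|R|$ is strictly monotone. After inversion in the unit circle if necessary, it enters the interior of $S$. Take these arcs short and pairwise disjoint.

Choose $\rho>1$ such that neither $\rho$ nor $1/\rho$ is the modulus of a critical value of $R$. Take it so close to $1$ that all our arcs reach the smooth compact curve
$$\Lambda=\{|R|=\rho\}\cup\{|R|=1/\rho\}.$$
Stop each arc where it first meets $\Lambda$, and call it a *leg*.

Measure length on $\Lambda$ by $\frac3{2\pi}|\mathrm d\arg R|$. The curve $\Lambda$ covers each of two circles $\deg R$ times, so its length is $6\deg R\le12d$. The reflections in the sides of $S$ tile the sphere with twelve copies of $S$. By (4), they preserve $\Lambda$ and its length element. Therefore
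$$\operatorname{length}(\Lambda\cap S)\le d. \tag{5}$$

The curve $\Lambda$ avoids $0$ and the unit circle, and it meets the two radii orthogonally. So each component of $\Lambda\cap S$ is a closed curve or an arc with its ends on the radii. Along each component $\arg R$ is strictly monotone.

*Counting triangles.* Mark the points of $\Lambda$ in the interior of $S$ where $R$ is a positive multiple of some $\omega^{2(s-1)}$, and give them the colour $s$. Each leg joins a letter of $V$ to a mark of the same colour. On a component, consecutive marks are at distance $1$, and any three consecutive marks have different colours. At the ends of an arc $R^3$ is real, so these ends are at distance at least $1/2$ from the marks. Thus a component of length $\ell$ carries $n\le\ell$ marks.

Divide these $n$ marks into $\lfloor n/3\rfloor$ groups of three consecutive marks, with at most two left over. If all three marks of a group receive legs, the corresponding letters form a triangle of $V$. Its vertices are connected inside $S$ by the three legs and a piece of $\Lambda$. These connecting sets are pairwise disjoint, and $S$ is a topological disc. Hence the vertices of two such triangles cannot interlace on $\partial S$, and the triangles are pairwise disjoint.

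Now $\|V\|$ is at most the number of legs minus the number of these triangles. Each group contributes at most $2$ to this difference, and each leftover mark at most $1$. A component therefore contributes at most $n-\lfloor n/3\rfloor=\lceil2n/3\rceil$. This gives
$$\|V\|\le\sum\lceil 2\ell/3\rceil, \tag{6}$$
the sum being over the components that receive a leg.

The number $2\ell/3$ is the variation of $\arg R$ along the component, divided by $\pi$. It is an integer unless the component joins one radius to the other. At most one component of this last kind receives a leg, because the outermost one separates the others from the unit circle. So at most one term of (6) is rounded up, and (5) gives $\|V\|\le\lceil2d/3\rceil$. ∎

For a walk from $1$ to $3$, the bound improves by one at each end.

**Proposition 3.4.** *If a regular polynomial of degree at most $d$ follows a walk $a$ from $1$ to $3$, then $\|a\|+2\le\lceil2d/3\rceil$.*

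*Proof.* The resolvent $F$ starts on the wall $1$ and ends on the wall $3$. So its argument is a nonconstant analytic function, and the times $\theta_1<\dots<\theta_n$ at which it follows $a$ lie in $(0,\pi/3)$. Put
$$H(\theta)=\sin3\theta+ih(\theta),\qquad h(\theta)=\varepsilon+\varepsilon'\cos3\theta .$$
We can take $h$ arbitrarily small, with $h(0)$ and $h(\pi/3)$ nonzero and of any prescribed signs. Then $FH$ belongs to $i\mathcal P_{d+3}$, has no zero on $[0,\pi/3]$, and lies in the same chamber as $F$ at each $\theta_j$.

Before choosing $h$, fix $\theta_0\in(0,\theta_1)$ such that $\arg F$ changes on $[0,\theta_0]$ by an amount $\delta$ with $0<|\delta|<\pi/3$. Give $h(0)$ the sign opposite to $\delta$. Since $\operatorname{Re}H\ge0$, the argument of $FH$ moves on this interval from $-\operatorname{sign}(\delta)\,\pi/2$ to nearly $\delta$, up to a fixed multiple of $\pi$. So $FH$ visits three consecutive chambers, the first labelled $1$, before it reaches the label $a_1=1$ at time $\theta_1$. This adds a three-letter loop in front of $W(a)$.

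In the same way, a suitable sign of $h(\pi/3)$ adds a three-letter loop after $W(a)$. By Lemma 3.2(3), $FH$ thus follows a walk $a^+$ with $\|a^+\|=\|a\|+4$. Proposition 3.3 gives
$$\|a\|+4\le\lceil2(d+3)/3\rceil=\lceil2d/3\rceil+2. \qquad ∎$$

### 3.4. The upper bound

**Proposition 3.5.** *Every walk $a$ from $1$ to $3$ is followed by an element of $\mathcal P_b$, where $b=\lfloor(3\|a\|+5)/2\rfloor$.*

*Proof.* We use induction on the length of $a$. If $|W(a)|\le2$, then $a$ is $(1,3)$ or $(1,2,3)$, and $b$ is $4$ or $5$. The functions $e^{4i\theta}$ and $e^{-5i\theta}$ visit the labels $2,1,3,2$ and $3,1,2,3,1$ respectively, so they follow these two walks.

Otherwise, by Lemma 3.2(2), $a$ is obtained by inserting a loop in a walk $a'$ with $\|a'\|=\|a\|-2$. Say the loop is inserted at the term $a'_j=p$. By induction, some $F\in\mathcal P_{b-3}$ follows $a'$, at times $\theta_1<\theta_2<\cdots$. Choose a small closed interval $J\subset(0,\pi/3)$ centred at $\theta_j$, containing none of the other times, on which $F$ stays in one chamber. Put
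$$G(\theta)=\cos3\theta_j-\cos3\theta+i\varepsilon\sin3\theta ,$$
so that $FG\in\mathcal P_b$.

For small $\varepsilon\neq0$, the factor $G$ is close to a nonzero real number at the other times and at the ends of $J$. At these points $FG$ has the same labels as $F$. Across $J$ the argument of $G$ changes by nearly $\pm\pi$, and the sign of $\varepsilon$ selects the direction. So on $J$ the function $FG$ visits the labels $p,q,r,p$ or $p,r,q,p$, as we please. Every loop at $p$ is a subsequence of one of these two sequences. Hence $FG$ follows $a$ for a suitable $\varepsilon$. ∎

*Proof of the Theorem.* Let $b=\lfloor(3(N-\tau(K))-1)/2\rfloor$. This is the least integer with $\lceil2b/3\rceil\ge N-\tau(K)$.

Every parametrisation of $K$ has $\deg x\ge3$. If $\deg x=3$, then Propositions 2.4 and 3.4, together with (1), give
$$\deg y\ge b,\qquad \deg y+\deg z\ge3N.$$
Propositions 3.5 and 2.5, together with (1), give a parametrisation with $\deg x=3$, $\deg y\le b$ and $\deg y+\deg z\le3N$. Its degree is therefore $(3,b,3N-b)$, and no smaller degree occurs. ∎

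## 4. Knots with at most 11 crossings

An entry $m_j$ of a symbol $(m_1,\dots,m_k)$ is *inner* if $1<j<k$. The *reduction* at an odd inner entry $m_j$ is
$$(\dots,m_{j-1},m_j,m_{j+1},\dots)\longmapsto(\dots,m_{j-1}-1,\ m_{j+1}-1,\dots).$$
The result is brought back to normal form by the rules
$$(\dots,m,0,n,\dots)=(\dots,m+n,\dots),\qquad(1,m,\dots)=(m+1,\dots),\qquad(\dots,m,1)=(\dots,m+1).$$
For $m_j=1$ this is the T-reduction of [BKP2].

**Proposition 4.1.** *The number $\tau(K)$ is the largest number of successive reductions of the symbol of $K$. A reduction at an entry $1$ always lowers $\tau$ by exactly one. Moreover $3\tau(K)\le N-3$.*

*Proof.* If $k=1$, the word has one colour and $\tau=0$. Otherwise its runs have lengths $m_1-1,m_2,\dots,m_{k-1},m_k-1$. By the parity rule, the factors $pq^nr$ of Lemma 3.2 correspond to the odd inner entries.

Deleting such a factor shortens each adjacent run by one and changes the colour of one of that run's neighbours. So the parity rule remains valid, even for a run that has become empty. The new word is therefore the word of the reduced symbol. The first two claims now follow from Lemma 3.2(1) and (3). The last holds because each reduction removes at least three crossings and leaves at least three. ∎

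For $N\le11$ we get $\tau\le2$, and at most one reduction per knot is needed. If there is no odd inner entry, then $\tau=0$. Otherwise reduce at an inner entry $1$ if there is one. If there is none, reduce at the odd inner entry, which in this range is unique except in the symmetric symbol $(2,3,3,2)$. Then $\tau=2$ if an odd inner entry remains, and $\tau=1$ if not.

**Example 4.2.** Here is one knot with 11 crossings for each value of $\tau$.

- The symbol $(3,4,2,2)$ has no odd inner entry. So $\tau=0$ and the degree is $(3,16,17)$.
- The symbol $(4,2,3,2)$ reduces to $(4,1,1)=(4,2)$. So $\tau=1$ and the degree is $(3,14,19)$.
- The symbol $(2,2,3,2,2)$ reduces to $(2,1,1,2)$. So $\tau=2$ and the degree is $(3,13,20)$.

## 5. Conclusion

Table 1 applies this rule to the 186 two-bridge knots with $N\le11$. An entry "**n** $m_1m_2\cdots$" stands for the knot $N_n$, or $11a_n$ when $N=11$, followed by its symbol. The pairing of names with symbols is standard tabulated data [Ro, KI] and plays no part in the proof of the Theorem.

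| $N$ | $\tau$ | $b$ | Knots |
|---|---|---|---|
| 3 | 0 | 4 | **1** 3 |
| 4 | 0 | 5 | **1** 22 |
| 5 | 0 | 7 | **1** 5; **2** 32 |
| 6 | 0 | 8 | **1** 42 |
| 6 | 1 | 7 | **2** 312; **3** 2112 |
| 7 | 0 | 10 | **1** 7; **2** 52; **3** 43; **5** 322 |
| 7 | 1 | 8 | **4** 313; **6** 2212; **7** 21112 |
| 8 | 0 | 11 | **1** 62; **3** 44; **12** 2222 |
| 8 | 1 | 10 | **2** 512; **4** 413; **6** 332; **7** 4112; **8** 2312; **9** 3113; **11** 3212; **13** 31112; **14** 22112 |
| 9 | 0 | 13 | **1** 9; **2** 72; **3** 63; **4** 54; **6** 522; **7** 342; **9** 423; **18** 3222 |
| 9 | 1 | 11 | **5** 513; **8** 2412; **10** 333; **12** 4212; **14** 41112; **15** 2322; **19** 23112; **21** 31122 |
| 9 | 2 | 10 | **11** 4122; **13** 3213; **17** 21312; **20** 31212; **23** 22122; **26** 311112; **27** 212112; **31** 2111112 |
| 10 | 0 | 14 | **1** 82; **3** 64; **13** 4222; **35** 2422 |
| 10 | 1 | 13 | **2** 712; **4** 613; **5** 6112; **6** 532; **7** 5212; **8** 514; **9** 5113; **10** 51112; **11** 433; **12** 4312; **14** 42112; **15** 4132; **17** 4114; **18** 41122; **19** 41113; **20** 352; **21** 3412; **22** 3313; **23** 33112; **24** 3232; **25** 32212; **26** 32113; **27** 321112; **31** 31132; **32** 311122; **34** 2512; **36** 24112; **37** 2332; **39** 22312; **40** 222112 |
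| 10 | 2 | 11 | **16** 4123; **28** 31312; **29** 31222; **30** 312112; **33** 311113; **38** 23122; **41** 221212; **42** 2211112; **43** 212212; **44** 2121112; **45** 21111112 |
| 11 | 0 | 16 | **234** 722; **235** 3422; **236** 32222; **238** 5222; **242** 542; **243** 3242; **246** 362; **247** 92; **334** 524; **335** 4223; **339** 443; **342** 74; **355** 623; **358** 65; **364** 83; **367** (11) |
| 11 | 1 | 14 | **13** 25112; **59** 2612; **65** 2522; **96** 2221112; **98** 43112; **119** 23132; **121** 2211122; **145** 31322; **154** 2432; **159** 222212; **166** 4412; **195** 61112; **210** 41132; **211** 51122; **226** 31142; **229** 4232; **230** 6212; **311** 42113; **333** 41114; **343** 713; **359** 533; **363** 515; **365** 353 |
| 11 | 2 | 13 | **75** 23312; **77** 22111112; **84** 232112; **85** 2311112; **89** 2122112; **90** 313112; **91** 21121112; **93** 231212; **95** 24122; **110** 213212; **111** 2131112; **117** 2211212; **120** 222122; **140** 31412; **144** 4322; **174** 214112; **175** 2113112; **176** 3112112; **177** 4111112; **178** 31111112; **179** 21512; **180** 311312; **182** 511112; **183** 3211112; **184** 411212; **185** 3111212; **186** 22322; **188** 41312; **190** 412112; **191** 42122; **192** 312122; **193** 331112; **203** 51212; **204** 321212; **205** 311132; **206** 6122; **207** 33122; **208** 321122; **220** 31232; **224** 33212; **225** 4142; **306** 3111113; **307** 411113; **308** 41213; **309** 312113; **310** 4214; **336** 5213; **337** 32213; **341** 3413; **356** 3323; **357** 32123; **360** 5123 |

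*Table 1. The two-bridge knots with at most 11 crossings. Each has lexicographic degree $(3,b,3N-b)$.*

These values agree with the final table of [BKP2], so the main theorem of that paper follows. The knots $C(m)$ and $C(m,n)$ have no inner entry, which gives the degrees found in [BKP1]. The Theorem also shows that the lexicographic degree $(3,b,c)$ satisfies $b+c=3N$ for every $N$, answering the question left open in [BKP2].
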